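# Credit, Land, and Growth When Land Is Productive: Exact Policy Criteria and the Set of Monetary Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirano and Stiglitz (2024) show that easier borrowing against land slows growth when land is sufficiently unproductive. They treat productive land numerically and leave open whether their monetary equilibrium is unique. We settle both questions. At every level of land productivity, easier borrowing against land lowers balanced growth if and only if the interest rate is below the growth rate, which is always so with valued money and a growing money supply. Easier borrowing against capital raises growth, and the effect of monetary easing changes sign at an explicit threshold. The monetary equilibrium is not unique. The equilibria form a one-parameter family, and the monetary balanced path is the only one on which real balances do not vanish relative to output. Along the others either collateral result can be reversed, and we determine exactly when. An arbitrarily small real backing of money restores uniqueness.

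## Section 1. Introduction

Whether a credit boom helps growth appears to depend on what it finances. In the evidence of Müller and Verner (2024), lending to real estate is followed by slower productivity growth and lending to manufacturing by faster growth. Hirano and Stiglitz (2024), henceforth HS, explain this in an overlapping generations economy where capital drives growth and entrepreneurs borrow against both capital and land. Their main result is that raising the collateral value of land lowers growth, raising that of capital increases it, and monetary easing lowers growth when land is the better collateral.

That result has two limitations. First, it is established for land productivity $\epsilon$ close to zero (HS, Propositions 2, 3, 6 and 7).[1] For larger $\epsilon$ they report numerical examples, in some of which the signs reverse. Second, it compares balanced paths. Whether the monetary economy has other rational expectations paths is left open (HS, footnote 36 and Appendix A5). A later version, Hirano and Stiglitz (2025), also states its results under this borrowing constraint for small $\epsilon$.

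This paper removes both limitations. For every $\epsilon>0$, the effect of land collateral on balanced growth has the sign of $r-g$, and the effect of capital collateral is positive. Since a growing money supply keeps $r$ below $g$, the collateral results of HS hold throughout their monetary model. Their result on monetary easing does not, and we locate its boundary in closed form.

We then find every perfect foresight equilibrium of the monetary economy, without assuming that the borrowing constraint binds. There is one for each initial value of money between zero and its balanced-path value, and there are no others. This lets us test the strongest form of the HS conclusion, namely that it holds in every equilibrium. That form is false. The conclusion holds in the unique equilibrium in which money keeps its value. In the remaining equilibria, land credit can raise long-run growth even when $\epsilon$ is arbitrarily small.

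[1] For capital collateral in the open economy, their footnote 19 notes that the sign is positive for all $\epsilon$.

## Section 2. The basic model: growth with productive land

### 2.1 The environment

The model is that of HS. Agents work when young and consume when old. A fraction $\eta$ are entrepreneurs, who alone can hold capital and land. The rest are savers. With aggregate capital $K_t>0$, the wage is $(1-\alpha)AK_t$, where $A=a^{1-\alpha}$. Capital has gross return $R^c=\alpha A+1-\delta$. Land is in unit supply, has price $P_t$, and pays the rent $D_t=\epsilon aK_t$, with $\epsilon>0$.

An entrepreneur who buys capital $k_{t+1}$ and land $x_t$ can borrow $b_t$ at the rate $r_t$, subject to

$$(1+r_t)b_t\le \theta R^ck_{t+1}+\theta^x(P_{t+1}+D_{t+1})x_t,\qquad \theta,\theta^x\in(0,1).\tag{1}$$

We write $1+g_t=K_{t+1}/K_t$ and

$$s=\eta(1-\alpha)A,\qquad z=\epsilon a,\qquad c=(1-\theta)R^c,\qquad p_t=P_t/K_t,\qquad v_t=p_t+z.$$

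Thus $s$ is the income of young entrepreneurs and $v_t$ is the value of land including rent, both per unit of capital. As in the equations of HS, installed capital is valued at par. Their additional requirement $1+g_t\ge1-\delta$ can only remove paths, and we return to it in Section 5.

### 2.2 The behavior of entrepreneurs

Let $\lambda_t\ge 1+r_t$ be the leveraged return on an entrepreneur's own funds. Define the growth-adjusted discount factors

$$\beta_t=\frac{1+g_t}{1+r_t},\qquad \gamma_t=\frac{1+g_t}{\lambda_t}.$$

Optimal portfolio choice and clearing of the capital and land markets give (see Appendix A1)

$$1+g_t=R^c[\theta\beta_t+(1-\theta)\gamma_t],\tag{2}$$

$$p_t=v_{t+1}[\theta^x\beta_t+(1-\theta^x)\gamma_t],\tag{3}$$

$$\gamma_t=\min\{\beta_t,\ s/N_{t+1}\},\qquad N_{t+1}=c+(1-\theta^x)v_{t+1}.\tag{4}$$

The pledgeable part of each payoff is discounted at the interest rate and the remainder at the leveraged return. We say that the constraint binds when $\gamma_t<\beta_t$. By (2), this is equivalent to $1+r_t<R^c$.

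### 2.3 Balanced growth

Consider a balanced path on which the constraint binds. Let $\sigma=(1-\theta^x)v/N\in(0,1)$ be the share of entrepreneurs' own funds spent on down payments for land. Then $\gamma=s(1-\sigma)/c$, and (3) and (2) become

$$(1-\sigma)\Big(s+\frac z\sigma\Big)=cu,\qquad u\equiv\frac{1-\theta^x\beta}{1-\theta^x},\tag{5}$$

$$1+g=\theta R^c\beta+s(1-\sigma)\equiv\Gamma(\beta).\tag{6}$$

The left side of (5) falls from infinity to zero on $(0,1)$. So each $\beta\in(0,1/\theta^x)$ determines one $\sigma$, which increases with $\beta$. With $\omega=s\sigma^2/(s\sigma^2+z)$, the partial derivatives of $\Gamma$ are (see Appendix A2)

$$\Gamma_{\theta^x}=-\frac{\omega c(\beta-1)}{(1-\theta^x)^2},\qquad \Gamma_\theta=R^c(\beta-\omega u)>0,\qquad \Gamma_\beta=R^c\,\frac{\theta(1-\theta^x)z-(\theta^x-\theta)s\sigma^2}{(1-\theta^x)(s\sigma^2+z)}.\tag{7}$$

If $\theta^x\le\theta$, then $\Gamma_\beta>0$. If $\theta^x>\theta$, then $\Gamma_\beta$ has the sign of $\hat\beta-\beta$, where

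$$\hat\beta=\frac1{\theta^x}\Big[1-\frac{1-\theta^x}{c}(1-\hat\sigma)\Big(s+\frac z{\hat\sigma}\Big)\Big],\qquad \hat\sigma=\sqrt{\frac{\kappa z}{s}},\qquad \kappa=\frac{\theta(1-\theta^x)}{\theta^x-\theta}.\tag{8}$$

*Comparative dynamics in the small open economy*

Let $r$ be given, with $\theta R^c<1+r<R^c$ (Assumption 1 of HS), and put $\rho=1+r-\theta R^c$. The equilibrium is the unique balanced path solving $\Gamma(\beta)=(1+r)\beta$. The next two Propositions are proved in Appendix A2.

**Proposition 1 Collateral values and growth at every level of land productivity**

For every $\epsilon>0$, we have $dg^*/d\theta>0$ and

$$\operatorname{sign}\frac{dg^*}{d\theta^x}=\operatorname{sign}(r-g^*)=\operatorname{sign}(z-z_0),\qquad z_0=\frac{(R^c-1-r)(s-\rho)}{\rho}.$$

The criterion has a simple reading. On a balanced path, each generation borrows against land while the previous one repays its land debt. When $g>r$ the new loans exceed the repayments, and a higher $\theta^x$ raises land values by enough to increase down payments. When $g<r$, down payments fall and funds are released for capital. The threshold $z_0$ does not involve $\theta^x$, so the conclusion also holds for large changes in $\theta^x$.

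**Proposition 2 The interest rate and growth at every level of land productivity**

For every $\epsilon>0$,

$$\operatorname{sign}\frac{dg^*}{dr}=\operatorname{sign}\big[(\theta^x-\theta)s\sigma^2-\theta(1-\theta^x)z\big].$$

If $\theta^x\le\theta$, a lower interest rate always raises growth. If $\theta^x>\theta$, it lowers growth exactly when $(1+g^*)/(1+r)>\hat\beta$. Under Assumption 2 of HS, this occurs exactly when $\epsilon$ is below the threshold given by (A.1).[2]

[2] At the parameter values of Figures 2-1 and 2-2 in HS, the thresholds in Propositions 1 and 2 are $\epsilon\approx0.93$ and $\epsilon\approx0.042$. At those of their Figure 2-3, the first becomes $\epsilon\approx5.5$.

*Welfare analysis*

An unanticipated permanent rise in $\theta^x$ raises the initial land price and leaves $r$, $\lambda$ and $K_0$ unchanged. The initial landowners gain and the initial young are unaffected. The consumption of each later generation is proportional to the capital stock at its birth. Hence *raising land leverage is a Pareto improvement if and only if $r\ge g^*$*. Otherwise every later generation loses.

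## Section 3. Closed economy with money

Following HS, savers now also receive an endowment $eaK_t$, with $e\ge0$. Their total income per unit of capital is $S=(1-\eta)[(1-\alpha)A+ea]$, and we write $W=s+S$. The money stock $M_t$ grows at the rate $\mu>0$ through transfers to old savers.

Let $Q_t\ge0$ be the price of money and $m_t=Q_tM_t/K_t$. The arbitrage condition $Q_{t+1}=(1+r_t)Q_t$ and the equality of saving with asset purchases give

$$m_t=\frac{\beta_t\,m_{t+1}}{1+\mu},\qquad (1+g_t)+p_t+m_t=W.\tag{9}$$

An *equilibrium* is a sequence satisfying (2)–(4) and (9) for all $t\ge0$, with $\beta_t,\gamma_t>0$ and $p_t,m_t\ge0$.

*Steady states*

On a balanced path with $m^*>0$ we have $\beta=1+\mu>1$. Since $p<v$, (3) forces $\gamma<1$, so the constraint binds. Let $v^*=c\sigma/[(1-\theta^x)(1-\sigma)]$, with $\sigma$ given by (5) at $\beta=1+\mu$. By (9), this *monetary balanced path* exists if and only if

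$$\theta^x(1+\mu)<1\quad\text{and}\quad m^*=S-(1+\mu)(\theta R^c+\theta^xv^*)>0.\tag{10}$$

It is then unique, and $1+g^*=\Gamma(1+\mu)$. The next two Propositions assume (10) and are proved in Appendix A3.

**Proposition 3 Collateral values and growth in the monetary economy**

For every $\epsilon>0$,

$$\frac{dg^*}{d\theta^x}=-\frac{\mu\,\omega\,(1-\theta)R^c}{(1-\theta^x)^2}<0,\qquad \frac{dg^*}{d\theta}>0.$$

The ratios of land value and of credit to output rise with each of $\theta^x$, $\theta$ and $\mu$. The interest rate falls with $\theta^x$ and $\mu$, and rises with $\theta$.

The reversal found in the open economy cannot occur here, because money growth holds $(1+g^*)/(1+r^*)$ at $1+\mu$ however productive land is.

**Proposition 4 Money growth and economic growth**

Let $\epsilon>0$. If $\theta^x\le\theta$, then $dg^*/d\mu>0$. If $\theta^x>\theta$, then

$$\operatorname{sign}\frac{dg^*}{d\mu}=\operatorname{sign}\big(\hat\beta-1-\mu\big).$$

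In the latter case, under Assumption 4 of HS, easing lowers growth exactly when $\epsilon$ is below the threshold given by (A.1).

When land is the better collateral, the effect described by Tobin (1965) therefore operates up to $\mu=\hat\beta-1$ and is reversed beyond it. That rate maximizes growth whenever it is positive and satisfies (10).

*Dynamics*

Both the land price and the price of money can jump. The following Proposition describes all the paths they can take (see Appendices A4 and A5).

**Proposition 5 The set of all equilibria**

Let $\epsilon>0$. There is exactly one balanced path with worthless money. Denote its values by a superscript $N$.

(5-i) If (10) fails, this path is the only equilibrium.

(5-ii) If (10) holds, there is exactly one equilibrium for each $m_0\in[0,m^*]$, and none with $m_0>m^*$. The endpoints are the two balanced paths. For $0<m_0<m^*$, $m_t$ falls strictly to zero, $p_t$ rises strictly to $p^N$, and $g_t\to g^N$.

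(5-iii) If (10) holds, the borrowing constraint binds at every date in every equilibrium. Of any two equilibria, the one with the higher $m_0$ has the higher $m_t$ and the lower $p_t$ at every date.

So other rational expectations paths do exist, and each is a flight from money into land. The monetary balanced path is nevertheless the only equilibrium in which $m_t$ does not tend to zero.

The requirement of nonnegative investment does not in general remove these paths. Along each of them $1+g_t>\theta R^c(1+\mu)$. This bound exceeds $1-\delta$ when $\delta=1$, and also at the parameter values of Figure 3 in HS.

## Section 4. Credit policy when money loses its value

By Proposition 5, long-run growth is $g^N$ in every equilibrium but one. It remains to see how $g^N$ responds to policy (see Appendix A6).

**Proposition 6 Collateral values and growth in the other equilibria**

Assume (10), and let

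$$\pi=\frac{S(1+r^N)^2}{S(1+r^N)^2+s(\lambda^N)^2}.$$

Then $\pi<\max\{\theta,\theta^x\}$, and

$$\operatorname{sign}\frac{dg^N}{d\theta^x}=\operatorname{sign}(\pi-\theta),\qquad \operatorname{sign}\frac{dg^N}{d\theta}=\operatorname{sign}(\theta^x-\pi).$$

Hence the signs of Proposition 3 hold in every equilibrium if and only if $\pi<\min\{\theta,\theta^x\}$. If $\theta<\pi<\theta^x$, both kinds of credit expansion raise $g^N$. If $\theta^x<\pi<\theta$, both lower it. Each case occurs under the assumptions of HS, the first for arbitrarily small $\epsilon$.

Once money is worthless, savers lend all of $S$ whatever the collateral rules. A higher $\theta^x$ then draws in no new credit. At given land values it raises land's share of borrowed funds but lowers its share of entrepreneurs' own funds, and the second effect can dominate.

## Section 5. Discussions

**Discussion 1. Robustness**

We now allow finitely many kinds of land, with rents $z_jK_t>0$ and collateral values $\theta_j^x\in(0,1)$. The next two Propositions are proved in Appendix A7.

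**Proposition 7 General preferences**

Let entrepreneurs have homothetic preferences over consumption in both periods, with differentiable demand. Consider a balanced path with a binding constraint, either in the open economy or with valued money. Then $dg^*/d\theta>0$, and $dg^*/d\theta_j^x$ has the sign of $r^*-g^*$ for every $j$.

Returning to the original preferences, suppose that investment is irreversible. Installed capital then trades at a price $q_t\le1$, with $q_t=1$ whenever $1+g_t>1-\delta$. This covers the large values of $\epsilon$ that HS exclude.

**Proposition 8 Irreversible investment, several kinds of land, and backed money**

The following hold in the closed economy with irreversible investment. Parts (8-i) and (8-iii) also hold with capital valued at par.

(8-i) There is one balanced path with worthless money and at most one monetary balanced path. Every equilibrium other than the latter converges to the former. If the monetary path exists, there is an equilibrium for each $m_0\in[0,m^*]$. Otherwise the equilibrium is unique.

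(8-ii) With one kind of land, the monetary balanced path has $1+g^*=\max\{1-\delta,\ \Gamma(1+\mu)\}$. In particular, a higher $\theta^x$ never raises $g^*$.

(8-iii) Suppose that the monetary balanced path exists. Let each unit of money pay a dividend of $\zeta K_t/M_t$ goods, financed by a lump sum tax on old savers. For every small $\zeta>0$ the equilibrium is unique and balanced, and it tends to the monetary balanced path as $\zeta\to0$.

**Discussion 2. Related literature**

The closest work is HS and Hirano and Stiglitz (2025). The latter puts land into a Cobb–Douglas technology. Its equilibrium conditions are again (2)–(4) and (9), with other values of $s$, $S$ and $z$, so our results apply to it when read in terms of those quantities. It also considers a constraint based on current assets, which we do not study.

That a monetary steady state can coexist with paths on which money loses its value goes back to Gale (1973) and Tirole (1985). Hirano and Toda (2024) analyze local determinacy in Tirole's model. The difficulty here is that two asset prices are free and borrowing capacity depends on one of them. Eliminating such paths by a small backing is an idea of Obstfeld and Rogoff (1983). The growth effects of unproductive stores of value are studied by Grossman and Yanagawa (1993) and, with credit frictions, by Hirano and Yanagawa (2017).

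Our proof borrows two tools. The function used in Appendix A4 is of the type introduced by Eisenberg and Gale (1959). Run backward in time, the economy increases it in the way the EM algorithm increases a likelihood (Dempster, Laird and Rubin 1977; see also Cover 1984). The ordering argument in Appendix A5 follows the theory of planar competitive maps (de Mottoni and Schiaffino 1981). We prove everything we use from both.

## Conclusion

The contrast between land credit and capital credit does not require land to be unproductive. On a balanced path with a given interest rate or with valued money, it holds exactly when the economy grows faster than the interest rate. In the closed economy it is guaranteed when money keeps its value, and it can fail when money does not. A small backing of money removes the equilibria in which it can fail.

We have considered perfect foresight only, so sunspot equilibria are not covered. We have also proved that $m_0$ determines the equilibrium only for the original model, and not for the extensions in Proposition 8.

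## Appendix

**A1. Derivation of (2)–(4)**

An entrepreneur maximizes $R^ck_{t+1}+(P_{t+1}+D_{t+1})x_t-(1+r_t)b_t$ subject to the budget constraint and (1). In the monetary economy, $b_t$ is debt net of money holdings. This is a linear program. Let $\lambda_t$ and $\Lambda_t\ge0$ be the two multipliers. Since both assets are held in equilibrium,

$$\lambda_t=(1+r_t)(1+\Lambda_t),\qquad \lambda_t=R^c(1+\theta\Lambda_t),\qquad \lambda_tP_t=(P_{t+1}+D_{t+1})(1+\theta^x\Lambda_t).$$

Eliminating $\Lambda_t$ gives (2), (3) and $\gamma_t\le\beta_t$. Aggregate borrowing per unit of capital is then

$$1+g_t+p_t-s=\beta_t(\theta R^c+\theta^xv_{t+1})+\gamma_tN_{t+1}-s.$$

So (1) says that $\gamma_tN_{t+1}\le s$, with equality if $\Lambda_t>0$. This is (4). Together with the budget constraint, these conditions are also sufficient for optimality.

**A2. Derivation of (7) and proofs of Propositions 1 and 2**

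*Derivatives of $\Gamma$.* The left side of (5) has derivative $-(s+z/\sigma^2)$ in $\sigma$. Hence $d[s(1-\sigma)]=\omega\,d(cu)$. The derivatives of $cu$ with respect to $\theta^x$, $\theta$ and $\beta$ are $c(1-\beta)/(1-\theta^x)^2$, $-R^cu$ and $-c\theta^x/(1-\theta^x)$. This gives the formulas in (7). The inequality in (7) holds because

$$\omega u=\gamma\,\frac{s+z/\sigma}{s+z/\sigma^2}<\gamma<\beta.$$

For $\theta^x>\theta$, $\Gamma_\beta$ has the sign of $\hat\sigma-\sigma$. The left side of (5) is decreasing on $(0,\infty)$, so this is the sign of $\hat\beta-\beta$.

*Equilibrium.* The equation $\Gamma(\beta)=(1+r)\beta$ reads $s(1-\sigma)=\rho\beta$. Its left side decreases to zero as $\beta\to1/\theta^x$, so there is one solution. At that solution $\gamma=\rho\beta/c<\beta$.

Along any equilibrium, $\lambda=c(1+r)/\rho$ and

$$v_t=z+\frac{\nu\,v_{t+1}}{c+(1-\theta^x)v_{t+1}},\qquad \nu=s\Big(1-\theta^x+\frac{\theta^xc}{\rho}\Big).$$

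This map has bounded range, and its elasticity is at most $p_t/(p_t+z)$, which is bounded away from one. It is therefore a contraction in $\log v$, and $v_t$ is constant. Since $c>\rho$, the map and its fixed point rise with $\theta^x$.

*Signs.* We have $\Gamma_\beta<\theta R^c<1+r$. Differentiating $1+g=\Gamma\big((1+g)/(1+r)\big)$ shows that $dg^*/d\theta^x$, $dg^*/d\theta$ and $dg^*/dr$ have the signs of $\Gamma_{\theta^x}$, $\Gamma_\theta$ and $-\Gamma_\beta$.

Next, $g^*>r$ means $\beta>1$. This holds if and only if $s(1-\sigma_1)>\rho$, where $\sigma_1$ solves (5) with $u=1$. Equivalently, $\rho<s$ and the left side of (5) at $\sigma=1-\rho/s$ is less than $c$, that is,

$$\rho+\frac{z\rho}{s-\rho}<c.$$

Since $c-\rho=R^c-1-r$, this is $z<z_0$. The case of equality is the same.

*Thresholds.* Let $\theta^x>\theta$. In both economies $\sigma$ solves $(1-\sigma)(B+z/\sigma)=E$, where $B$ and $E$ do not depend on $z$:

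- In the open economy, $B=s\big[1+\frac{c\theta^x}{(1-\theta^x)\rho}\big]$ and $E=\frac{c}{1-\theta^x}$.
- In the monetary economy, $B=s$ and $E=c\,\frac{1-\theta^x(1+\mu)}{1-\theta^x}$.

Assumptions 2 and 4 of HS are the condition $B>E$ in the respective economies. Since $z/\hat\sigma=s\hat\sigma/\kappa$, we have $\sigma>\hat\sigma$ if and only if $(1-\hat\sigma)(B+s\hat\sigma/\kappa)>E$. The left side is a concave quadratic in $\hat\sigma$, equal to $B$ at zero and to zero at one. If $B>E$, easing therefore lowers growth exactly when

$$\epsilon<\frac{s\bar\sigma^2}{a\kappa},\quad\text{where }\bar\sigma\text{ is the positive root of }(1-\bar\sigma)\Big(B+\frac{s\bar\sigma}{\kappa}\Big)=E.\tag{A.1}$$

∎

**A3. Proofs of Propositions 3 and 4**

The growth effects are (7), (8) and (A.1) at $\beta=1+\mu$. The effects on the interest rate follow from $1+r^*=\Gamma(\beta)/\beta=\theta R^c+s(1-\sigma)/\beta$, which decreases in $\beta$.

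By (3), $v^*$ solves

$$1=\frac zv+\theta^x\beta+\frac{(1-\theta^x)s}{c+(1-\theta^x)v}.$$

The right side falls with $v$ and rises with $\beta$ and $\theta$. Its derivative in $\theta^x$ is $\beta-\gamma(1-\sigma)>0$. So $v^*$ rises with $\mu$, $\theta$ and $\theta^x$. Output per unit of capital is $A+z$, and credit per unit of capital is $\beta(\theta R^c+\theta^xv^*)$. The remaining claims follow. ∎

**A4. Convergence and existence of equilibria**

We use notation that also covers Proposition 8. Give each asset $j$ a value $y_j$ and four parameters:

| Asset | $y_j$ | $l_j$ | $n_j$ | $z_j$ | $\bar y_j$ |
|---|---|---|---|---|---|
| Capital | $R^c$ | $\theta$ | $1-\theta$ | $R^c$ | $R^c$ |
| Each kind of land | $v$ | $\theta^x$ | $1-\theta^x$ | $z$ | $\infty$ |
| Money | $m$ | $1/(1+\mu)$ | $0$ | $0$ | $\infty$ |

Let $L=\sum_j l_jy_j>0$ and $N=\sum_j n_jy_j>0$, evaluated at date $t+1$. Equations (2), (3) and (9) give $\beta_tL+\gamma_tN=W$. Together with (4), this has the unique solution

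$$\beta=\max\Big\{\frac SL,\frac W{L+N}\Big\},\qquad \gamma=\min\Big\{\frac sN,\frac W{L+N}\Big\}.\tag{A.2}$$

Spending on asset $j$ at date $t$ is $f_j(y)=y_j(l_j\beta+n_j\gamma)$, and $\sum_jf_j=W$. Equilibria are therefore exactly the sequences with

$$y_t=T(y_{t+1}),\qquad T_j(y)=\min\{\bar y_j,\ z_j+f_j(y)\}.$$

They lie in the box $X=\prod_j[z_j,\min\{\bar y_j,z_j+W\}]$. The map $T$ is continuous. It sends $X$ into itself, and it sends the face $X_0=\{m=0\}$ into itself.

*Step 1: a concave function.* Define

$$U(y)=\max_{0\le\tau<1}\big\{S\log[(1-\tau)L]+s\log[N+\tau L]\big\},\qquad \Phi(y)=U(y)+\sum_j(z_j\log y_j-y_j),$$

omitting the logarithm when $z_j=0$. The optimal $\tau$ satisfies

$$\frac{S}{(1-\tau)L}=\beta,\qquad \frac{s}{N+\tau L}=\gamma,\qquad \tau(\beta-\gamma)=0.$$

The maximand is jointly concave in $(\tau L,L,N)$. So $U$ is concave, and its partial derivatives in $L$ and $N$ are $\beta$ and $\gamma$.

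The function $\Phi$ is strictly concave. The logarithms give strictness whenever a coordinate other than money varies. When only money varies, strictness holds because $\beta$ strictly decreases in $L$. Let $y^*$ and $y^N$ be the unique maximizers of $\Phi$ on $X$ and on $X_0$.

*Step 2: $\Phi(T(y))\ge\Phi(y)$, with equality only if $T(y)=y$.* Let $y'$ have the same zero coordinates as $y$, and let $\tau$ be optimal at $y$. Use this $\tau$ at $y'$ and apply Jensen's inequality to each logarithm. Summing over the $j$ with $y_j>0$,

$$U(y')-U(y)\ge\sum_j\big[(1-\tau)\beta l_j+\gamma(n_j+\tau l_j)\big]y_j\log\frac{y_j'}{y_j}=\sum_jf_j(y)\log\frac{y_j'}{y_j}.$$

Hence

$$\Phi(y')-\Phi(y)\ge\sum_j\Big[(z_j+f_j(y))\log\frac{y_j'}{y_j}-(y_j'-y_j)\Big].$$

Each term vanishes at $y_j'=y_j$ and is uniquely maximized over $(0,\bar y_j]$ at $y_j'=T_j(y)$. This proves the claim.

*Step 3: the fixed points of $T$ are $y^*$ and $y^N$.* Both are fixed, by Step 2. Conversely, let $y$ be fixed. If $y_j>0$, then $y_j\,\partial_j\Phi=z_j+f_j-y_j$. This is zero if $y_j<\bar y_j$ and nonnegative if $y_j=\bar y_j$. By concavity, $y$ maximizes $\Phi$ on $X$ if $m>0$, and on $X_0$ if $m=0$.

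Since $\partial_m\Phi=\beta/(1+\mu)-1$, it also follows that a monetary balanced path exists if and only if $\beta^N>1+\mu$. Otherwise $y^*=y^N$.

*Step 4: convergence.* Along an equilibrium, $\Phi(y_t)\ge\Phi(y_{t+1})$, so $\Phi(y_t)$ decreases to a limit. Any limit point $y$ of the sequence satisfies $\Phi(T(y))=\Phi(y)$ and is therefore fixed. If $y^*$ is a limit point, then $\Phi(y_t)\ge\max_X\Phi$ for all $t$, so $y_t=y^*$ for all $t$. Otherwise $y^N$ is the only limit point, and $y_t\to y^N$. This proves (5-i).

*Step 5: existence.* Fix $m_0\in[0,m^*]$ and a horizon $h$. Let $y(\tilde m)$ be $y^*$ with its money coordinate replaced by $\tilde m$. As $\tilde m$ goes from $0$ to $m^*$, the money coordinate of $T^h(y(\tilde m))$ moves continuously from $0$ to $m^*$. So some path of length $h$ in $X$ has initial real balances $m_0$. A diagonal subsequence as $h\to\infty$ gives an equilibrium. ∎

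**A5. Proof of (5-ii) and (5-iii)**

The state is now $(v,m)$. Formula (A.2) shows the following.

(a) $\beta_t$ is strictly decreasing, and $\gamma_t$ is nonincreasing, in each of $v_{t+1}$ and $m_{t+1}$.

(b) $v_t$ is strictly increasing in $v_{t+1}$ and nonincreasing in $m_{t+1}$.

(c) $m_t$ is strictly increasing in $m_{t+1}$ and nonincreasing in $v_{t+1}$.

For (b) and (c), note that $v\beta$, $v\gamma$ and $m\beta$ are maxima or minima of functions strictly increasing in $v$, $v$ and $m$, respectively.

*Claim. If two equilibria satisfy $\tilde v_t\ge v_t$ and $\tilde m_t\ge m_t$ at some date, they coincide.*

We first show that both inequalities hold at $t+1$. If only the first failed, (b) would give $\tilde v_t<v_t$. If only the second failed, (c) would give $\tilde m_t<m_t$. If both failed, (a) and (2) would give $\tilde g_t>g_t$, and (9) would give $\tilde v_t+\tilde m_t<v_t+m_t$. By induction, both inequalities hold at all later dates.

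At these dates, (a) and (3) imply $\tilde p_t/\tilde v_{t+1}\le p_t/v_{t+1}$. Let $d_t=\tilde v_t/v_t-1$, which lies in $[0,W/z]$. Then

$$d_t=\frac{\tilde p_t-p_t}{v_t}\le\frac{p_t}{v_t}\,d_{t+1}\le\frac{W}{W+z}\,d_{t+1}.$$

Iterating gives $d_t=0$ at all these dates. Then (3) and (a) force $\tilde\beta_t=\beta_t$, and so $\tilde m_{t+1}=m_{t+1}$. The two paths agree from $t+1$ on. Applying $T$ shows that they agree at earlier dates too, which proves the Claim.

Of two distinct equilibria, one therefore has strictly more money and strictly cheaper land at any given date. By (b) and (c), it is the same one at all dates. In particular, $m_0$ determines the equilibrium. An equilibrium with $m_0>m^*$ would have $m_t>m^*$ forever, contradicting Step 4.

If $0<m_0<m^*$, the equilibrium is not stationary, so it differs from its own shift by one period. Hence $m_t$ and $v_t$ are strictly monotone, in opposite directions. By Step 4, $m_t$ falls to zero and $v_t$ rises to $v^N$.

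Finally, $\beta_t\ge1+\mu$ in every equilibrium. This follows from (9) when $m_0>0$, and from Step 3 when $m_0=0$. Since $p_t<v_t\le v_{t+1}$, (3) gives $\gamma_t<1<\beta_t$. So the constraint binds, and (2) gives $1+g_t>\theta R^c(1+\mu)$. ∎

**A6. Proof of Proposition 6**

On the path with worthless money, $\beta=S/L$ and $\gamma=s/N$, where $L=\theta R^c+\theta^xv$. Thus $1+g^N=W-p^N$ and

$$v^N=z+F(v^N),\qquad F(v)=\frac{S\theta^xv}{L}+\frac{s(1-\theta^x)v}{N}.$$

The function $F$ is concave with $F(0)=0$, so $F'(v^N)\le p^N/v^N<1$. A parameter therefore moves $g^N$ in the direction opposite to its effect on $F$. We compute

$$F_{\theta^x}=vR^c\Big[\frac{\theta S}{L^2}-\frac{(1-\theta)s}{N^2}\Big],\qquad F_\theta=vR^c\Big[\frac{(1-\theta^x)s}{N^2}-\frac{\theta^xS}{L^2}\Big].$$

Moreover,

$$\frac{\pi}{1-\pi}=\frac{s/N^2}{S/L^2}=\frac\gamma\beta\cdot\frac LN.$$

So $F_{\theta^x}$ has the sign of $\theta-\pi$, and $F_\theta$ has the sign of $\pi-\theta^x$. The ratio $L/N$ lies between $\theta/(1-\theta)$ and $\theta^x/(1-\theta^x)$. Since $\gamma<\beta$, it follows that $\pi<\max\{\theta,\theta^x\}$.

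For the examples, note that any positive $(R^c,s,S,z)$ arises from $\delta=1$, $e=0$, $A=R^c+W$, $\alpha=R^c/A$, $\eta=s/W$ and $\epsilon=z/a$. Take $R^c=2$ and $\mu=1/4$.

- Let $\theta=0.1$, $\theta^x=0.5$, $S=3.3$ and $s=1.9(1-z)$, with any $z\in(0,0.2]$. Then $v^N=4$, $\beta^N=1.5$ and $\gamma^N=(1-z)/2$. So $\pi/(1-\pi)=11(1-z)/57>1/9$, and $\theta<\pi<\theta^x$.
- Let $\theta=0.5$, $\theta^x=0.1$, $S=2.1$, $s=4.14$ and $z=0.16$. Then $v^N=4$, $\beta^N=1.5$ and $\gamma^N=0.9$. So $\pi=21/136$, and $\theta^x<\pi<\theta$.

In both examples $\beta^N>1+\mu$, so (10) holds. Assumption 3 of HS reads $\theta^x(1+\mu)<p^*/v^*$, which follows from (3). Their Assumption 4 reads $s>cu$ at $\beta=1+\mu$, which holds in both. ∎

**A7. Proofs of Propositions 7 and 8**

*Proposition 7.* Let $H(\lambda)K_t$ be the old-age consumption of the entrepreneurs born at $t$. Homotheticity makes this consumption a normal good, so $H'\ge0$. With a binding constraint, they consume their unpledged payoffs.

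Write $G=1+g$ and $u_j=(1-\theta_j^x\beta)/(1-\theta_j^x)$. By (3), $(1-\theta_j^x)v_j=z_j/(u_j-\gamma)$. So a balanced path solves

$$\Psi(G)\equiv G\Big[c+\sum_j\frac{z_j}{u_j-\gamma}\Big]-H(\lambda)=0,\qquad \gamma=\frac{G/R^c-\theta\beta}{1-\theta},\qquad \lambda=\frac G\gamma.$$

Here $\beta=G/(1+r)$ in the open economy and $\beta=1+\mu$ with valued money. In either case, as $G$ rises, $\gamma$ rises while $u_j$ and $\lambda$ weakly fall. So $\Psi_G>0$.

At fixed $G$, $\partial\Psi/\partial\theta_j^x$ has the sign of $\beta-1$. A rise in $\theta$ lowers $c$, lowers $\gamma$ because $\gamma<\beta$, and raises $\lambda$. So $\Psi_\theta<0$. The implicit function theorem gives the result.

*(8-i).* The payoff of capital is now $y_{k,t}=\alpha A+(1-\delta)q_t$, and spending on it is $q_t(1+g_t)=f_k(y_{t+1})$. Irreversibility means that $(1-\delta)q_t=\min\{1-\delta,f_k\}$. Hence $y_{k,t}=\min\{R^c,\alpha A+f_k\}$. This is the system of Appendix A4 with $z_k=\alpha A$, and Steps 1–5 apply unchanged.

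*(8-ii).* If $q=1$, then $1+g^*=\Gamma(1+\mu)\ge1-\delta$. If $q<1$, then $1+g^*=1-\delta$, and $\gamma\in(0,u)$ solves

$$\gamma\Big[(1-\theta)y_k+\frac{z}{u-\gamma}\Big]=s.$$

This root decreases in $y_k$, and $y_k\le R^c$. Therefore

$$\frac{\Gamma(1+\mu)}{R^c}\le\frac{f_k}{y_k}=\frac{(1-\delta)q}{\alpha A+(1-\delta)q}\le\frac{1-\delta}{R^c}.$$

*(8-iii).* Money now has $y_m=m+\zeta$ and $z_m=\zeta>0$. The function in Appendix A4 becomes $\Phi+\zeta\log y_m$. All coordinates are positive, so by Step 3 its maximizer $y^\zeta$ is the only fixed point. By Step 4, it is the only equilibrium.

For $\zeta\le m^*$, the point $y^*$ lies in the new box. Hence

$$\Phi(y^\zeta)\ge\Phi(y^*)-\zeta\log\frac{W+\zeta}{m^*}.$$

Every limit point of $y^\zeta$ as $\zeta\to0$ thus maximizes $\Phi$ on $X$, and so equals $y^*$. For small $\zeta$, the tax is less than the income of old savers. ∎

## References

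Cover, T. M. (1984). An algorithm for maximizing expected log investment return. *IEEE Transactions on Information Theory* 30.

de Mottoni, P., and A. Schiaffino (1981). Competition systems with periodic coefficients: a geometric approach. *Journal of Mathematical Biology* 11.

Dempster, A. P., N. M. Laird, and D. B. Rubin (1977). Maximum likelihood from incomplete data via the EM algorithm. *Journal of the Royal Statistical Society B* 39.

Eisenberg, E., and D. Gale (1959). Consensus of subjective probabilities: the pari-mutuel method. *Annals of Mathematical Statistics* 30.

Gale, D. (1973). Pure exchange equilibrium of dynamic economic models. *Journal of Economic Theory* 6.

Grossman, G. M., and N. Yanagawa (1993). Asset bubbles and endogenous growth. *Journal of Monetary Economics* 31.

Hirano, T., and J. E. Stiglitz (2024). Credit, land speculation, and long-run economic growth. arXiv:2405.05901.

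Hirano, T., and J. E. Stiglitz (2025). Credit expansion, land speculation, and low-interest-rate policy. arXiv:2503.23552.

Hirano, T., and A. A. Toda (2024). On equilibrium determinacy in overlapping generations models with money. arXiv:2403.13222.

Hirano, T., and N. Yanagawa (2017). Asset bubbles, endogenous growth, and financial frictions. *Review of Economic Studies* 84.

Müller, K., and E. Verner (2024). Credit allocation and macroeconomic fluctuations. *Review of Economic Studies* 91.

Obstfeld, M., and K. Rogoff (1983). Speculative hyperinflations in maximizing models: can we rule them out? *Journal of Political Economy* 91.

Tirole, J. (1985). Asset bubbles and overlapping generations. *Econometrica* 53.

Tobin, J. (1965). Money and economic growth. *Econometrica* 33.
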